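\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem*{assA}{Standing Assumption (A)}
\newtheorem*{assB}{Assumption (B)}
\numberwithin{equation}{section}

\title{On the inverse method of images for exercise boundaries --\\ American puts as European claims}
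\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v$ be the price of the American put in the Black--Scholes model. Jourdain and Martini, and later Christensen, Kallsen and Lenga, asked whether $v$ agrees in the continuation region with the price of a European claim. This is an inverse method of images problem for a boundary that is itself unknown. We show that such a claim exists for every positive interest rate and volatility, once short positions are admitted. There is exactly one real-valued payoff $f$ whose European price equals $v$ in the continuation region for all short maturities. For these maturities, its price also dominates the put payoff on a fixed range of stock prices around the strike. The same $f$ yields $v$ for every maturity if the expectation is summed by Mittag-Leffler's method. We deduce that the cheapest non-negative European claim dominating the put overprices it by at most $Ce^{-c/T}$ at short maturities $T$. The key step is to continue the exercise boundary holomorphically to a slit disc around its singular point at expiry.
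\end{abstract}

\begin{center}\footnotesize
\begin{tabular}{l@{ : }p{9.5cm}}
{\itshape 2020 MSC} & 60G40, 60J65, 35R35, 91G20.\\
{\itshape Keywords} & American put, inverse method of images, representable options, static hedging, free boundary.
\end{tabular}
\end{center}

\section{Introduction}

The holder of an American option chooses when to exercise, while the holder of a European option does not. It is natural to ask whether this freedom can be traded for a different payoff. Let $Y$ be the logarithmic moneyness in the Black--Scholes model and let $k$ be the discount rate. With time to maturity $t$, the American price of a payoff $g$ and the European price of a payoff $f$ are
\begin{equation}\label{eq:prices}
v(t,y)=\sup_{\tau\le t}\E_y\big[e^{-k\tau}g(Y_\tau)\big],\qquad V_f(t,y)=\E_y\big[e^{-kt}f(Y_t)\big].
\end{equation}
Given $g$, one looks for $f$ such that
\begin{equation}\label{eq:question}
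V_f=v\quad\text{in the continuation region }\{v>g\},
\end{equation}
and $V_f\ge g$ outside it. Such a claim is a buy-and-hold hedge that costs no more than the American option. It also turns the early exercise premium into the price of the claim $f-g$. The problem was posed in \cite{JM01,JM02} and taken up in \cite{CKL22}, with the put as the main example.

It is the optimal stopping version of the \emph{inverse method of images}. There a curve $b$ is given, and one seeks a measure $\mu$ with
\begin{equation}\label{eq:images}
\int_{(0,\infty)}r_\theta\big(t,b(t)\big)\,\mu(d\theta)=1,\qquad r_\theta(t,y)=\exp\Big(-\frac{\theta^2}{2t}+\frac{\theta y}{t}\Big).
\end{equation}
Our starting point is the study of \eqref{eq:images} by Christensen, Hallmann and Klein \cite{CHK24}, whose linear programs were modelled on those for \eqref{eq:question}. We go in the opposite direction and obtain \eqref{eq:question} by solving \eqref{eq:images} for the exercise boundary. This curve is not known explicitly. It leaves the strike like $\sqrt{t\log(1/t)}$, so it also violates the finite slope assumption of \cite{CHK24}.

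There are two questions to be answered.
\begin{itemize}
\item Does the put admit any payoff with \eqref{eq:question}? We are not aware of an existence result, even for payoffs of arbitrary sign and arbitrarily short maturities.
\item The cheapest European claim dominating the put can be computed by linear programming, and numerically its price is very close to $v$. How large is the gap? This was left open in \cite{CHR14}.
\end{itemize}
We prove the following, for all $r,\sigma>0$ and all dividend yields $0\le q\le r$.
\begin{itemize}
\item There is a unique real-valued payoff $f$ satisfying \eqref{eq:question} for all short maturities. For these maturities $V_f\ge g$ holds on a fixed range of prices, which contains the continuation region and part of the stopping region (Theorem \ref{thm:main}). This holds for every payoff of put type that is analytic at the strike.
\item The gap of the linear program is at most $Ce^{-c/T}$ for short maturities $T$ (Theorem \ref{thm:LP}).
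\item For \emph{every} maturity, $v$ is the uniform limit in the continuation region of the European prices of the bounded payoffs $f(\theta)/\Gamma(1+\eps\theta^2)$ as $\eps\downarrow0$ (Theorem \ref{thm:all}).
\end{itemize}
We stress what is not proved. The definition of representability in \cite{CKL22} requires $f\ge0$ and $V_f\ge g$ at all prices. We show that our $f$ is the only candidate, but we make no claim about its sign far from the strike. Our constants are not explicit, and puts with $q>r$ are not treated.

\subsection{Structure of the paper}

Section \ref{sec:setting} fixes the model and reduces the stopping problem to an identity for a heat potential. In Section \ref{sec:fixed} we solve this identity in complex time, which is the core of the argument. The image measure and the payoff $f$ are then obtained by Laplace inversion in Section \ref{sec:existence}. Section \ref{sec:LP} treats the linear program and Section \ref{sec:all} treats long maturities.

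\subsection{Literature on representable options and exercise boundaries}

For the method of images we refer to \cite{DAN82,LER86}. Signed image measures were used numerically in \cite{LRD02}. Jourdain and Martini \cite{JM01} observed that a European payoff $f$ often satisfies \eqref{eq:question} for $g=\inf_tV_f(t,\cdot)$, and that payoffs $g$ of this form have analyticity properties. In \cite{JM02} they searched for the put within a family of such payoffs. They found close approximations and proved that none is exact. The linear program was introduced in \cite{CHR14}. In \cite{CKL22} it leads to a sufficient condition for representability, whose hypotheses were checked for the put numerically.

The behaviour of the put boundary near expiry is well understood for real times, see \cite{BBRS95,GO02,LV03,CC07,CCJZ08}. In particular, the real asymptotics contained in Proposition \ref{prop:complex} are not new for the put. The idea of adding integral equations to one another in order to improve the kernel appears in \cite{BNR87,CC07}, and iterated Gaussian tails are used as kernels in \cite{PES02}. The particular combination \eqref{eq:aux} and the continuation around the singular point appear to be new. Analyticity of Stefan boundaries at positive times is classical \cite{FRI76}, and so is the summation method of Section \ref{sec:all}, see \cite{HAR49}. We include short proofs of the versions that we need.

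\section{The method of images and European claims}\label{sec:setting}

Fix $\alpha\in\R$ and $k\ge0$. Under $\P_y$ let $Y_t=y+\alpha t+\sqrt2\,W_t$ for a standard Brownian motion $W$, and define $v$ and $V_f$ by \eqref{eq:prices}. Put
\[
L\varphi=\varphi''+\alpha\varphi'-k\varphi,\qquad \beta=-\alpha/2,\qquad\gamma=k+\alpha^2/4,
\]
and
\[
G(t,z)=\frac{1}{\sqrt{4\pi t}}\,e^{-z^2/(4t)},\qquad H(t,z)=e^{\beta z-\gamma t}G(t,z).
\]
Then $V_f(t,y)=\int H(t,y-\theta)f(\theta)\,d\theta$ and $G(t,y-\theta)=G(t,y)\,r_\theta(2t,y)$. A function $u$ solves $u_t=Lu$ if and only if $e^{\gamma t-\beta y}u$ solves the heat equation. We often use that such solutions are real-analytic in $y$. The letters $c,C$ denote positive constants that may change from line to line.

\begin{assA}
The payoff $g\colon\R\to[0,\infty)$ is continuous and vanishes on $(-\infty,0]$. It is $C^2$ on $(0,\infty)$, and $g,g',g''$ grow at most exponentially. On some interval $[0,\eps)$ it agrees with a function that is holomorphic near $0$, and $g'(0+)=1$. The function $h=-Lg$ is non-negative on $(0,\infty)$ and does not vanish identically near $0$.
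\end{assA}

Thus $h$ extends holomorphically to a neighbourhood of $0$, and
\[
h(y)=\kappa y^n\big(1+O(y)\big)\qquad\text{for some }\kappa>0,\ n\in\{0,1,2,\dots\}.
\]

\begin{remark}
Consider the Black--Scholes model with interest rate $r>0$, dividend yield $q$, volatility $\sigma$ and strike $1$. Let $y=-\log S$ and multiply calendar time by $\sigma^2/2$. The put then corresponds to
\[
g(y)=(1-e^{-y})^+,\quad k=\frac{2r}{\sigma^2},\quad\alpha=1+\frac{2(q-r)}{\sigma^2},\quad h(y)=\frac{2(r-qe^{-y})}{\sigma^2}.
\]
So (A) holds for $q\le r$, with $n=0$ if $q<r$ and $n=1$ if $q=r$. With $y=\log S$ it also holds for calls with $q\ge r$.
\end{remark}

\begin{defi}
Let $\cC_T=\{(t,y)\colon0<t\le T,\ v(t,y)>g(y)\}$. Let $f\colon\R\to\R$ be a Borel function with $V_{|f|}<\infty$ on $(0,T]\times\R$. We say that $f$ \emph{replicates $g$ up to $T$} if $V_f=v$ on $\cC_T$. We say that $f$ \emph{dominates $g$ on $I\subset\R$ up to $T$} if $V_f\ge g$ on $[0,T]\times I$.
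\end{defi}

Call $b\in C([0,T])\cap C^1((0,T])$ \emph{admissible} if it is non-decreasing and $b(0)=0$. For such a curve put
\begin{align}
m(t)&=e^{\gamma t-\beta b(t)}h(b(t)),\qquad U(t,y)=\int_0^tG\big(t-s,y-b(s)\big)\,m(s)\dot b(s)\,ds,\label{eq:U}\\
w(t,y)&=V_g(t,y)+\int_0^t\int_{b(s)}^\infty H(t-s,y-\theta)h(\theta)\,d\theta\,ds.\label{eq:w}
\end{align}
The potential $U$ is continuous for $t>0$. In the region $y<b(t)$ we have $U_t=U_{yy}$ and $w_t=Lw$. For the true exercise boundary, $v=w$ is the early exercise premium formula. We use it as a verification tool.

\begin{lemma}\label{lem:verify}
For admissible $b$ and $t\le T$,
\begin{equation}\label{eq:wt}
w(t,y)=g(y)+\int_0^te^{\beta y-\gamma s}(G-U)(s,y)\,ds.
\end{equation}
Suppose that, for $0<t\le T$,
\begin{equation}\label{eq:exterior}
U(t,y)=G(t,y)\qquad\text{for all }y\ge b(t),
\end{equation}
and that $U(t,y)<G(t,y)$ for $y<b(t)$. Then $v=w$ up to time $T$, and $\cC_T=\{0<t\le T,\ y<b(t)\}$.
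\end{lemma}
\begin{proof}
We have $Lg=\delta_0-h\one_{(0,\infty)}$ in the sense of distributions. Hence
\begin{equation}\label{eq:Vg}
V_g(t,y)=g(y)+\int_0^t\Big(H(s,y)-\int_0^\infty H(s,y-\theta)h(\theta)\,d\theta\Big)ds.
\end{equation}
In \eqref{eq:w} write $\int_{b(s)}^\infty=\int_0^\infty-\int_0^{b(s)}$ and substitute $\theta=b(s')$ in the last integral. Fubini's theorem and \eqref{eq:Vg} give \eqref{eq:wt}.

Under the additional hypotheses, \eqref{eq:wt} shows that $w=g$ for $y\ge b(t)$ and $w>g$ for $y<b(t)$. By \eqref{eq:w} and the Markov property,
\[
e^{-ks}w(t-s,Y_s)+\int_0^se^{-ku}h(Y_u)\one_{\{Y_u\ge b(t-u)\}}\,du,\qquad s\in[0,t],
\]
is a martingale. Since $h\ge0$, optional sampling gives $v\le w$. The value $w$ is attained by stopping at the first $s$ with $Y_s\ge b(t-s)$, or at $t$ if there is none.
\end{proof}

\section{A fixed point approach for the exercise boundary}\label{sec:fixed}

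We now construct a curve satisfying \eqref{eq:exterior}. Near expiry it will move much faster than $\sqrt t$. On the time scale that matters for the potential $U$ it therefore looks like a straight line. We replace \eqref{eq:exterior} by a combination of four integral equations, chosen so that its linearisation at a straight line contains no integral term.

\subsection{An auxiliary equation}

For $\re t>0$ and $z\in\C$ let $G_0=G$ and
\[
G_{-1}(t,z)=\frac{z}{2t}G(t,z),\qquad G_j(t,z)=\int_0^\infty u^{j-1}G(t,z+u)\,du,\quad j=1,2.
\]
These functions solve the heat equation, and $\partial_zG_j=-G_{j-1}$. For admissible $b$ and $y>b(t)$ put
\[
D_j(t,y)=G_j(t,y)-\int_0^tG_j\big(t-s,y-b(s)\big)m(s)\dot b(s)\,ds,\qquad -1\le j\le2.
\]
The $D_j$ solve the heat equation in this region, $\partial_yD_j=-D_{j-1}$, and $D_0=G-U$. By the jump relation for heat potentials \cite[Chapter 8]{FRI64}, as $y\downarrow b(t)$ they converge, locally uniformly in $t>0$, to
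\begin{equation}\label{eq:dj}
d_j(t)=G_j\big(t,b(t)\big)-\int_0^tG_j\big(t-s,b(t)-b(s)\big)m(s)\dot b(s)\,ds-\tfrac12m(t)\dot b(t)\one_{\{j=-1\}}.
\end{equation}
Differentiating $D_j(t,b(t)+\eps)$ and letting $\eps\downarrow0$ gives
\begin{equation}\label{eq:djdot}
\dot d_j=d_{j-2}-\dot b\,d_{j-1},\qquad j=1,2.
\end{equation}
Given a positive function $\nu\in C^1((0,T])$, our auxiliary equation for $b$ is
\begin{equation}\label{eq:aux}
\boxed{\;2d_{-1}-(\nu+2\dot b)\,d_0+\nu(2\nu+\dot b)\,d_1-(\nu^3+\dot\nu)\,d_2=0.\;}
\end{equation}

\begin{lemma}\label{lem:aux}
Let $b$ be admissible and satisfy \eqref{eq:aux} on $(0,T]$. Assume that $\int_0^T\nu^2dt=\infty$ and $\nu(t)<b(t)/t$. Assume also that $R=2d_1-\nu d_2$ is bounded and that $d_2(t)/G(t,b(t))\to0$ as $t\downarrow0$. Then \eqref{eq:exterior} holds.
\end{lemma}
\begin{proof}
By \eqref{eq:djdot}, the left-hand side of \eqref{eq:aux} equals $\dot R+\nu^2R$. Hence $R(t)=R(T)\exp(\int_t^T\nu^2)$, and boundedness forces $R=0$.

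Let $Q=D_2/G$ on $\{y\ge b(t)\}$, and let $Q^*=\sup_{0<t\le T}|Q(t,b(t))|$. Since $0\le G_2(t,z)\le\sqrt t$ for $z\ge0$, we have $|D_2(t,y)|\le C\sqrt t$. Also $D_2\to0$ as $y\to\infty$. The maximum principle, applied to $Q^*G\pm D_2$, gives $|Q|\le Q^*$ in the whole region.

Suppose that $Q^*>0$. Then the supremum is attained at some $t>0$. At the point $(t,b(t))$, the equation $R=0$ gives
\[
\partial_yQ=\frac1G\Big(-d_1+\frac{b(t)}{2t}d_2\Big)=\frac12\Big(\frac{b(t)}t-\nu(t)\Big)Q.
\]
So $|Q(t,y)|>Q^*$ for $y$ slightly larger than $b(t)$, a contradiction. Thus $D_2=0$, and $D_0=\partial_y^2D_2=0$.
\end{proof}

\subsection{Solving the auxiliary equation in complex time}

We use the following simple case of the Earle--Hamilton theorem \cite{EH70}.

\begin{lemma}\label{lem:EH}
Let $\mathcal B$ be a complex Banach space of bounded functions with the supremum norm. Let $\T\colon\{\|\phi\|<\rho\}\to\mathcal B$ satisfy $\|\T\phi\|\le\rho/4$. Suppose that $z\mapsto\T(\phi+z\psi)(t)$ is holomorphic wherever it is defined, for all $\phi,\psi\in\mathcal B$ and all $t$. Then $\T$ is a contraction of the ball $\{\|\phi\|\le\rho/2\}$.
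\end{lemma}
\begin{proof}
For $\|\phi\|\le\rho/2$ the function $z\mapsto\T(\phi+z\psi)(t)$ is bounded by $\rho/4$ on $|z|<\rho/(2\|\psi\|)$. By Cauchy's estimate its derivative at $0$ is at most $\|\psi\|/2$ in modulus. Integration along segments gives the Lipschitz constant $1/2$.
\end{proof}

On the slit disc $\Omega_\delta=\{t\in\C\colon0<|t|<\delta,\ |\arg t|<\pi\}$ with $\delta$ small define, using principal branches,
\[
\ell_0(t)=\frac{n+1}2\log\frac1t,\qquad\ell=\ell_0-\frac n2\log(4\ell_0)-\log\big(\kappa\sqrt{4\pi}\big),\qquad\nu(t)=\frac{\sqrt{\ell(t)}}{\sqrt t}.
\]
As $t\to0$ we have $\re\ell\to\infty$, $\im\ell=O(1)$ and $t\ell'(t)\to-(n+1)/2$.

\begin{propo}\label{prop:complex}
There are $\delta>0$ and a holomorphic function $b$ on $\Omega_\delta$ such that
\begin{equation}\label{eq:asymp}
b(t)=2\sqrt t\sqrt{\ell(t)+o(1)},\qquad\dot b(t)=\nu(t)\big(1+o(1)\big)\qquad\text{as }t\to0\text{ in }\Omega_\delta.
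\end{equation}
On $(0,\delta)$ the function $b$ is real and strictly increasing, and it satisfies \eqref{eq:exterior}.
\end{propo}
\begin{proof}
Let $\phi$ be holomorphic on $\Omega_\delta$ with $\|\phi\|\le1/20$. In this proof $o(1)$ denotes a quantity that tends to $0$ as $\delta\to0$, uniformly in $\phi$, $t\in\Omega_\delta$ and $\xi\in(0,1]$. Constants depend on none of these, nor on $\delta$. We write $O(\epsilon)$ for $O(\|\phi\|)+o(1)$, and $O(\epsilon^2)$ for $O(\|\phi\|^2)+o(1)$.

\medskip\noindent\textbf{Step 1: The curve.} The function
\[
a(t)=\int_0^1\exp\Big(-\int_\xi^1\ell(ut)\frac{du}u\Big)\ell(\xi t)\phi(\xi t)\frac{d\xi}\xi
\]
is holomorphic and solves
\begin{equation}\label{eq:ode}
a+ta'/\ell=\phi.
\end{equation}
Since $|\ell|\le2\re\ell$, we have $|a|\le2\|\phi\|$, and hence $|ta'/\ell|\le3\|\phi\|$. Put $b=2\sqrt t\sqrt{\ell+a}$ and $p=\dot b/\nu$, and define $m$ by \eqref{eq:U}. Direct computation gives $m=\kappa b^n(1+o(1))$ and
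\begin{equation}\label{eq:basic}
p=1+\frac{ta'}\ell+o(1),\qquad\frac{e^{-\ell-a}}{\sqrt{4\pi t}}=m\,e^{-a}\big(1+o(1)\big).
\end{equation}

\medskip\noindent\textbf{Step 2: Rescaling.} Fix $t$ and write $\ell=\ell(t)$, $\nu=\nu(t)$. For $s=\xi t$ put
\[
x=(1-\xi)\ell,\qquad Z(x)=\nu\big(b(t)-b(s)\big),\qquad M(x)=m(s)/m(t).
\]
Thus $x$ runs through the segment $[0,\ell]$, and $Z(\ell)=\nu b(t)$. Along this segment
\[
Z'(x)=\frac{\dot b(s)}{\nu}=p(s)\sqrt{\frac{\ell(s)}{\xi\ell}}.
\]
We have $\ell(s)=\ell+(\frac{n+1}2+o(1))\log\frac1\xi$. So $\ell(s)/\ell$ has argument $o(1)$, and its modulus lies between $1$ and $\xi^{-1/2}$. Moreover $|p-1|\le3/20+o(1)$. For small $\delta$ it follows that
\begin{equation}\label{eq:Zprime}
|\arg Z'|\le\pi/8,\qquad\re Z'\ge1/2,\qquad|Z'|\le2\xi^{-3/4},\qquad|M|\le C.
\end{equation}
Since $Z(x)/x$ is an average of $Z'$, the point $(x,Z(x))$ lies in
\[
\mathcal S=\big\{(x,z)\colon|\arg x|\le\pi/8,\ |\arg(z/x)|\le\pi/8,\ 1/2\le|z/x|\le8\big\}.
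\]
On $\mathcal S$ we have $\re(z^2/x)\ge c|x|$ and $\re(z/x)\ge c$. Together with
\begin{equation}\label{eq:ratio}
\frac{G_j(x,z)}{G(x,z)}=\int_0^\infty u^{j-1}\exp\Big(-\frac{uz}{2x}-\frac{u^2}{4x}\Big)du,\qquad j=1,2,
\end{equation}
this gives
\begin{equation}\label{eq:kernel}
|G_j(x,z)|\le C|x|^{-1/2}e^{-c|x|}\qquad\text{on }\mathcal S,\quad-1\le j\le2.
\end{equation}
For any linear combination $F$ of the $G_j$ let
\[
I[F]=\int_0^\ell F\big(x,Z(x)\big)Z'(x)M(x)\,dx,
\]
and define
\[
A_j(t)=\frac{\nu}{m(t)}G_j\big(\ell,Z(\ell)\big)-I[G_j]-\frac{p(t)}2\one_{\{j=-1\}}.
\]
Parametrised by $\xi$, the integrals converge locally uniformly. So the $A_j$ are holomorphic in $t$, and also along complex lines in $\phi$. If $\phi$ is real on the real axis and $t>0$, the scaling relation $G_j(t,z)=\nu^{1-j}G_j(\nu^2t,\nu z)$ turns \eqref{eq:dj} into
\begin{equation}\label{eq:Aj}
A_j=\nu^jd_j/m.
\end{equation}
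Finally, $Z(\ell)=2\ell\sqrt{1+a/\ell}$. By \eqref{eq:basic} and \eqref{eq:ratio}, for every $j$,
\begin{equation}\label{eq:first}
\frac{\nu}{m(t)}G_j\big(\ell,Z(\ell)\big)=e^{-a(t)}+o(1).
\end{equation}

\medskip\noindent\textbf{Step 3: The integrals.} Split $[0,\ell]$ at $x_*=\ell|\ell|^{-1/2}$. By \eqref{eq:Zprime} and \eqref{eq:kernel}, the part $[x_*,\ell]$ contributes $O(|\ell|e^{-c|\ell|^{1/2}})=o(1)$ to $I[F]$.

On $[0,x_*]$ we have $\xi=1+o(1)$. Hence $M=1+o(1)$, and $\zeta(x)=Z(x)-x$ satisfies $|\zeta'|\le3\|\phi\|+o(1)\le1/5$. The disc $|z-x|\le|x|/4$ lies in the section of $\mathcal S$ at $x$. Cauchy's estimates and \eqref{eq:kernel} therefore give
\[
F(x,Z)Z'=F(x,x)+F_z(x,x)\zeta+F(x,x)\zeta'+O(\epsilon^2)|x|^{-1/2}e^{-c|x|},
\]
and the two linear terms are $O(\epsilon)|x|^{-1/2}e^{-c|x|}$. We integrate and move the path of the first term to the real axis:
\begin{equation}\label{eq:expansion}
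I[F]=\int_0^\infty F(x,x)\,dx+\int_0^{x_*}\big(F_z(x,x)\zeta+F(x,x)\zeta'\big)\,dx+O(\epsilon^2).
\end{equation}
For $u\ge0$ we have
\[
\int_0^\infty G(x,x+u)\,dx=e^{-u/2}\int_0^\infty e^{-x/4}G(x,u)\,dx=e^{-u}.
\]
So $\int_0^\infty G_j(x,x)\,dx$ equals $1$ for $j=0,1,2$ and $1/2$ for $j=-1$. With \eqref{eq:first} we conclude that
\begin{equation}\label{eq:Asmall}
A_j=O(\epsilon),\qquad-1\le j\le2.
\end{equation}

Now take $N=2G_{-1}-3G_0+3G_1-G_2$. Then $\int_0^\infty N(x,x)\,dx=1-3+3-1=0$. Moreover $N_{zz}=-2G_{zzz}-3G_{zz}+3G_{-1}-G$, which on the diagonal gives
\[
\frac{N_{zz}(x,x)}{G(x,x)}=2\Big(\frac18-\frac3{4x}\Big)-3\Big(\frac14-\frac1{2x}\Big)+\frac32-1=0.
\]
This cancellation is the reason for the coefficients in \eqref{eq:aux}. As $N$ solves the heat equation, it implies $\frac d{dx}N(x,x)=N_z(x,x)$. For $F=N$ the second integral in \eqref{eq:expansion} thus equals $N(x_*,x_*)\zeta(x_*)=o(1)$. Hence
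\begin{equation}\label{eq:IN}
I[N]=O(\epsilon^2).
\end{equation}

\medskip\noindent\textbf{Step 4: The fixed point.} Define
\[
\mathcal E\phi=2A_{-1}-(1+2p)A_0+(2+p)A_1-\big(1+\dot\nu/\nu^3\big)A_2.
\]
We have $p=1+O(\epsilon)$ and $\dot\nu/\nu^3=o(1)$. Using \eqref{eq:Asmall}, then \eqref{eq:first}, and then \eqref{eq:IN}, \eqref{eq:basic} and \eqref{eq:ode}, we find
\begin{align*}
\mathcal E\phi&=2A_{-1}-3A_0+3A_1-A_2+O(\epsilon^2)\\
&=e^{-a}-p-I[N]+O(\epsilon^2)=-\phi+O(\epsilon^2).
\end{align*}
So $\T\phi=\phi+\mathcal E\phi$ satisfies
\begin{equation}\label{eq:Tbound}
\|\T\phi\|\le C_0\|\phi\|^2+o(1)
\end{equation}
with a fixed constant $C_0$. Choose $\rho\le1/20$ with $C_0\rho\le1/8$, and then $\delta$ so small that the $o(1)$ term is at most $\rho/8$. By Lemma \ref{lem:EH}, $\T$ has a fixed point $\phi$ with $\|\phi\|\le\rho/2$. It is real on $(0,\delta)$, because $\T$ preserves this property.

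The value $\T\phi(t)$ depends only on the values of $\phi$ on the segment $(0,t]$. So \eqref{eq:Tbound} also holds on every smaller slit disc. It follows that $\phi(t)\to0$ as $t\to0$, which gives \eqref{eq:asymp}.

\medskip\noindent\textbf{Step 5: The real axis.} On $(0,\delta)$ we have $\dot b=p\nu>0$, so $b$ is admissible on $[0,T]$ for every $T<\delta$. By \eqref{eq:Aj}, $\nu m\,\mathcal E\phi$ is the left-hand side of \eqref{eq:aux}, which therefore vanishes. The function $\nu^2=\ell/t$ is not integrable at $0$, and $b/t=2\nu(1+o(1))>\nu$. By \eqref{eq:Aj}, \eqref{eq:Asmall} and \eqref{eq:basic}, both $R=O(m/\nu)$ and $d_2/G(t,b(t))=O(\nu^{-2})$ tend to $0$ as $t\downarrow0$. Lemma \ref{lem:aux} now gives \eqref{eq:exterior}.
\end{proof}

\section{On the existence of replicating payoffs}\label{sec:existence}

From now on $b$ is the curve of Proposition \ref{prop:complex}. We first solve the inverse method of images for it. The factor $2$ in \eqref{eq:imageeq} only reflects the variance of $Y$.

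\begin{propo}\label{prop:image}
There is a real-analytic function $\eta\colon(0,\infty)\to\R$, with $|\eta(\theta)|\le Ce^{C\theta^2}$ and $\eta(\theta)\sim\kappa\theta^n$ as $\theta\downarrow0$, such that for all small $t>0$
\begin{equation}\label{eq:Uimage}
U(t,y)=\int_0^\infty G(t,y-\theta)\eta(\theta)\,d\theta,\qquad y\le b(t).
\end{equation}
In particular,
\begin{equation}\label{eq:imageeq}
\int_0^\infty r_\theta\big(2t,b(t)\big)\eta(\theta)\,d\theta=1.
\end{equation}
\end{propo}
\begin{proof}
Let $\omega(\xi)=b(\xi t)/\sqrt t$. For real $t$ we have
\begin{equation}\label{eq:U0}
U(t,0)=\int_0^1G\big(1-\xi,\omega(\xi)\big)\,m(\xi t)\,\omega'(\xi)\,d\xi.
\end{equation}
By \eqref{eq:asymp}, as $t\to0$ in $\Omega_\delta$ and uniformly in $\xi$,
\[
\omega(\xi)\sim2\sqrt{\xi\ell(\xi t)},\qquad\omega'(\xi)\sim\sqrt{\ell(\xi t)/\xi},\qquad m(\xi t)\sim\kappa t^{n/2}\omega(\xi)^n.
\]
In particular $\omega$ and $\omega'$ have argument $o(1)$. After decreasing $\delta$, \eqref{eq:U0} therefore defines a holomorphic function on $\Omega_\delta$.

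Let $\xi_0=|\ell(t)|^{-1/2}$. For $\xi\ge\xi_0$ we have $|\omega|^2\ge|\ell(t)|^{1/2}$ and $|\omega|+|\omega'|\le C|\ell(t)|$. So this range contributes $o(t^{n/2})$ to \eqref{eq:U0}. For $\xi\le\xi_0$ we have $G(1-\xi,\omega)=G(1,\omega)+o(1)e^{-c|\omega|^2}$. Also $\int|\omega|^ne^{-c|\omega|^2}|\omega'|\,d\xi\le C$, because $|\omega'|\le2\re\omega'$ and $|\omega|\le2\re\omega$. Hence, by Cauchy's theorem,
\[
t^{-n/2}U(t,0)=\kappa\int_0^{\omega(\xi_0)}G(1,u)u^n\,du+o(1)\longrightarrow\kappa\int_0^\infty G(1,u)u^n\,du.
\]
Consequently $\Lambda(\lambda)=\sqrt{4\pi/\lambda}\;U(1/\lambda,0)$ is holomorphic for $|\lambda|>1/\delta$, $|\arg\lambda|<\pi$, and
\begin{equation}\label{eq:Lambda}
\Lambda(\lambda)\sim\kappa\,2^n\,\Gamma\Big(\frac{n+1}2\Big)\lambda^{-(n+1)/2}\qquad\text{as }\lambda\to\infty.
\end{equation}

For $\varrho>1/\delta$ let $\mathcal K_\varrho$ be the upward oriented contour formed by the rays $\arg\lambda=\pm3\pi/4$, $|\lambda|\ge\varrho$, and the arc $|\lambda|=\varrho$, $|\arg\lambda|\le3\pi/4$. Put
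\[
\chi(x)=\frac1{2\pi i}\int_{\mathcal K_\varrho}e^{\lambda x}\Lambda(\lambda)\,d\lambda,\qquad x>0.
\]
This function is real, real-analytic and independent of $\varrho$, and $|\chi(x)|\le Ce^{\varrho x}$ for $x\ge1$. Taking $\varrho=1/x$ and using \eqref{eq:Lambda} and Hankel's formula gives $\chi(x)\sim\kappa2^nx^{(n-1)/2}$ as $x\downarrow0$. By Fubini's theorem and Cauchy's formula, $\int_0^\infty e^{-\lambda x}\chi(x)\,dx=\Lambda(\lambda)$ for $\lambda>\varrho$. Therefore
\[
\eta(\theta)=\frac\theta2\,\chi\Big(\frac{\theta^2}4\Big)
\]
has the stated properties, and it satisfies \eqref{eq:Uimage} at $y=0$.

For small $t$ and $y\le0$, both sides of \eqref{eq:Uimage} are bounded, since $0\le U(t,y)\le U(t,0)$ and $G(t,y-\theta)\le G(t,\theta)$. Both solve the heat equation for $y<0$, tend to $0$ there as $t\downarrow0$, and agree at $y=0$. By uniqueness of bounded solutions they agree for $y\le0$. Analyticity in $y$ and continuity extend this to $y\le b(t)$. Finally, \eqref{eq:imageeq} follows from \eqref{eq:exterior} at $y=b(t)$.
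\end{proof}

The European payoff is now obtained from an ordinary differential equation. Let $f=0$ on $(-\infty,0]$, and let $f$ solve
\begin{equation}\label{eq:f}
\boxed{\;Lf(\theta)=-e^{\beta\theta}\eta(\theta)\quad\text{on }(0,\infty),\qquad f(0)=0,\quad f'(0+)=1.\;}
\end{equation}

\begin{theo}\label{thm:main}
Let Assumption (A) hold. There is $T_0>0$ such that, with $y_0=b(T_0)>0$:
\begin{enumerate}[(a)]
\item The curve $b$ is the exercise boundary, that is, $\cC_{T_0}=\{0<t\le T_0,\ y<b(t)\}$.
\item The payoff $f$ replicates $g$ up to $T_0$. Any payoff that replicates $g$ up to some $T>0$ equals $f$ almost everywhere.
\item The payoff $f$ dominates $g$ on $(-\infty,y_0]$ up to $T_0$. More precisely,
\[
g(y)=\min_{0\le t\le T_0}V_f(t,y)\qquad\text{for all }y\le y_0,
\]
and $f>g$ on $(0,y_0]$.
\end{enumerate}
\end{theo}
\begin{proof}
By variation of constants, $f,f',f''=O(e^{C\theta^2})$. So $V_{|f|}$ is finite for small $t$. As in \eqref{eq:Vg},
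\begin{equation}\label{eq:Vf}
V_f(t,y)=f(y)+\int_0^te^{\beta y-\gamma s}G(s,y)\big(1-\Theta(s,y)\big)\,ds,\qquad\Theta(t,y)=\int_0^\infty r_\theta(2t,y)\eta(\theta)\,d\theta.
\end{equation}
Proposition \ref{prop:image} says that $U=G\Theta$ for $y\le b(t)$, and that $\Theta(t,b(t))=1$.

We determine the sign of $1-\Theta$. For $y\le0$ and small $t$ we have $\Theta\le\int e^{-\theta^2/(4t)}|\eta|\,d\theta<1$. Choose $\theta_0>0$ with $\eta(\theta)\ge\kappa\theta^n/2$ on $(0,\theta_0)$. For $0\le y\le\theta_0/4$,
\[
2t\,\partial_y\Theta(t,y)\ge\frac\kappa2\int_0^{\theta_0}\theta^{n+1}e^{-\theta^2/(4t)}d\theta-C\int_{\theta_0}^\infty\theta e^{C\theta^2-\theta^2/(8t)}d\theta.
\]
The first term is of order $t^{1+n/2}$ and the second is exponentially small. So $\partial_y\Theta>0$ there for small $t$. Choose $T_0$ such that all of the above holds for $t\le T_0$ and such that $y_0\le\theta_0/4$. Then
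\begin{equation}\label{eq:signs}
\Theta(t,y)<1\quad\text{for }y<b(t),\qquad\Theta(t,y)>1\quad\text{for }b(t)<y\le y_0.
\end{equation}

(a) By \eqref{eq:signs}, $U<G$ for $y<b(t)$. Lemma \ref{lem:verify} gives (a) and $v=w$.

(b) For $y\le0$, the formulas \eqref{eq:wt} and \eqref{eq:Vf} coincide, so $V_f=v$ there. Both functions are analytic in $y<b(t)$ and continuous. Hence $V_f=v$ for all $y\le b(t)$.

If $f_1$ also replicates $g$, fix a small $t$. Then
\[
\int e^{\theta y/(2t)}\,e^{-\theta^2/(4t)-\beta\theta}(f-f_1)(\theta)\,d\theta=0\qquad\text{for all }y<0.
\]
Uniqueness of Laplace transforms gives $f_1=f$ almost everywhere.

(c) For $y\le0$ we have $V_f=v\ge0$ and $f=g=0$. Let $0<y\le y_0$, and let $t_y\in(0,T_0]$ solve $b(t_y)=y$. By \eqref{eq:Vf} and \eqref{eq:signs}, $V_f(\cdot,y)$ strictly decreases on $[0,t_y]$ and strictly increases on $[t_y,T_0]$. Its minimum is $V_f(t_y,y)=v(t_y,y)=g(y)$.
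\end{proof}

\begin{remark}
Let $(T,y)\in\cC_{T_0}$. A seller who spends the premium $v(T,y)$ on the claim $f$ holds exactly the value of the American option until the optimal exercise time. If the buyer exercises later, the position still covers the payoff whenever $Y\le y_0$ at that time.
\end{remark}

\begin{remark}
Analyticity of $g$ cannot simply be dropped, compare \cite[Proposition 16]{JM01}. Suppose that some $f$ replicates $g$ with smooth fit along a $C^1$ boundary, and that $h(b)\dot b>0$. Differentiating $V_f=g$ and $\partial_yV_f=g'$ along the boundary gives $\partial_tV_f=0$ and $\partial_y\partial_tV_f=-h(b)\dot b\ne0$. The implicit function theorem makes $b$ analytic. The identity $g(b(t))=V_f(t,b(t))$ then makes $g$ analytic on the range swept out by $b$.
\end{remark}

\section{Accuracy of the linear programming approach}\label{sec:LP}

The cheapest dominating European option of \cite{CHR14,CKL22} is defined by the linear program
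\begin{equation}\label{eq:LP}
\boxed{\begin{aligned}
&\text{minimise}&&V_\varphi(T,y)\\
&\text{subject to}&&\varphi\colon\R\to[0,\infty)\text{ measurable},\\
&&&V_\varphi\ge g\quad\text{on }[0,T]\times\R.
\end{aligned}}
\end{equation}
Here there are no short positions and domination is required at all prices. Denote the infimum by $\bar v(T,y)$.

\begin{theo}\label{thm:LP}
Let Assumption (A) hold and let $h$ be bounded, as it is for the put. There are $c,C,T_1>0$ such that
\[
0\le\bar v(T,y)-v(T,y)\le Ce^{-c/T}\qquad\text{for all }(T,y)\in\cC_{T_1}.
\]
\end{theo}
\begin{proof}
The lower bound follows by optional sampling. For the upper bound let $\tilde f=f$ on $(-\infty,y_0]$ and $\tilde f=g+1$ on $(y_0,\infty)$. By Theorem \ref{thm:main}(c), there is $c_0>0$ with $\tilde f\ge g+c_0\one_{[y_0/4,\infty)}$.

Let $y\ge y_0/2$. By \eqref{eq:Vg}, for all small $t$ and uniformly in $y$,
\[
V_{\tilde f}(t,y)\ge g(y)-t\sup h+c_0e^{-kt}\,\P_y(Y_t\ge y_0/4)\ge g(y).
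\]

Let $y\le y_0/2$. The payoffs $f$ and $\tilde f$ differ only at points $\theta>y_0$, where $\theta-y\ge\theta/2$ and $|f-\tilde f|\le Ce^{C\theta^2}$. Hence, for small $t$ and uniformly in $y$,
\begin{equation}\label{eq:close}
|V_{\tilde f}(t,y)-V_f(t,y)|\le C_1e^{-c_1/t}.
\end{equation}
Since $V_f\ge g$ in this range, $\varphi=\tilde f+C_1e^{kT-c_1/T}$ is feasible in \eqref{eq:LP} for small $T$. If also $b(T)\le y_0/2$, then \eqref{eq:close} and Theorem \ref{thm:main}(b) give $V_\varphi(T,y)\le v(T,y)+2C_1e^{-c_1/T}$ for $y<b(T)$.
\end{proof}

\begin{remark}
The linear program is thus exact to all orders in $T$, whatever the behaviour of $f$ far from the strike. A very small numerical gap at short maturities is therefore to be expected in any case, and it says little about the sign of $f$.
\end{remark}

\section{Extension to arbitrary maturities}\label{sec:all}

Our bound on $f$ does not ensure that $V_f(t,y)$ converges for large $t$. We show that $f$ nevertheless determines $v$ for all maturities, through a damping factor that does not depend on the model.

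\begin{assB}
In addition to (A), $h$ is real-analytic and strictly positive on $(0,\infty)$. There is a curve $b$, admissible on every $[0,T]$, such that the continuation region is $\{y<b(t)\}$ and $v=w$ for all $t>0$.
\end{assB}

By Theorem \ref{thm:main}(a), this curve extends the previous one. Assumption (B) is known to hold for the put with $r>0$ and $0\le q\le r$. For the shape of the continuation region and the formula $v=w$ see \cite{KIM90,JAC91,DET06}. For continuous differentiability of $b$ on $(0,\infty)$ see \cite{CC07,DL24}.

\begin{lemma}\label{lem:analytic}
Under (B), the functions $b$, $v(\cdot,-1)$ and $\partial_yv(\cdot,-1)$ are real-analytic on $(0,\infty)$.
\end{lemma}
\begin{proof}
Since $v=g$ for $y\ge b(t)$, \eqref{eq:wt} implies \eqref{eq:exterior}. So $d_{-1}=0$, that is,
\begin{equation}\label{eq:volterra}
\dot b(t)=\frac2{m(t)}\Big(G_{-1}\big(t,b(t)\big)-\int_0^tG_{-1}\big(t-s,b(t)-b(s)\big)m(s)\dot b(s)\,ds\Big).
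\end{equation}
Fix $t_0>0$. For small $\delta$ let $t_1=t_0-\delta/2$ and
\[
\Sigma=\{t\colon0<|t-t_1|<\delta,\ |\arg(t-t_1)|<\pi/4\}.
\]
For holomorphic $\phi$ on $\Sigma$ with $\|\phi\|<1$, extend $b|_{[0,t_1]}$ to $\Sigma$ by $b_\phi(t)=b(t_1)+\int_{t_1}^t(\dot b(t_0)+\phi(s))\,ds$. Let $\T\phi(t)+\dot b(t_0)$ be the right-hand side of \eqref{eq:volterra} for $b_\phi$, integrated along $[0,t_1]$ and then along the segment $[t_1,t]$. The function $\T\phi$ is holomorphic on $\Sigma$.

On the part of the path with $\re s\ge t_0/2$ we have $|b_\phi(t)-b_\phi(s)|\le C|t-s|$. So the integrand is $O(|t-s|^{-1/2})$ there, and the points within distance $\eps$ of $t_0$ contribute $O(\sqrt\eps)$. As $\delta\to0$, the rest of the expression converges uniformly to the corresponding part of \eqref{eq:volterra} at $t_0$. Hence $\|\T\phi\|\to0$ uniformly in $\phi$.

The same argument applies to bounded continuous functions $\phi$ on $J=\Sigma\cap\R$. By Lemma \ref{lem:EH} with $\rho=1$, for small $\delta$ the map $\T$ has a unique fixed point of norm at most $1/2$ in each of the two spaces. The holomorphic fixed point restricts to the one on $J$. The latter is $\dot b-\dot b(t_0)$ once $\delta$ is small. Thus $b$ is holomorphic on $\Sigma$, which contains $t_0$.

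Along the same paths, $z=-1-b(s)$ satisfies $\re(z^2/(t-s))\ge c/|t-s|$ for small $\delta$. So $G(t-s,z)$ and $G_z(t-s,z)$ are bounded, and $U(\cdot,-1)$ and $\partial_yU(\cdot,-1)$ are holomorphic on $\Sigma$. The claim for $v$ follows from \eqref{eq:wt}.
\end{proof}

\begin{theo}\label{thm:all}
Let Assumption (B) hold, and let $f$ be the payoff of Theorem \ref{thm:main}.
\begin{enumerate}[(a)]
\item There is a real-analytic solution $V$ of $V_t=LV$ on all of $(0,\infty)\times\R$ such that $V=v$ in the continuation region and $V=V_f$ for $t\le T_0$.
\item The payoffs
\[
f_\eps(\theta)=\frac{f(\theta)}{\Gamma(1+\eps\theta^2)},\qquad\eps>0,
\]
are bounded, and $V_{f_\eps}\to V$ locally uniformly on $(0,\infty)\times\R$ as $\eps\downarrow0$. For every $T<\infty$,
\[
\lim_{\eps\downarrow0}\ \sup_{(t,y)\in\cC_T}\big|V_{f_\eps}(t,y)-v(t,y)\big|=0.
\]
\end{enumerate}
\end{theo}
\begin{proof}
(a) Let $\tilde v=e^{\gamma t-\beta y}v$. By Lemma \ref{lem:analytic}, $u_0=\tilde v(\cdot,-1)$ and $u_1=\partial_y\tilde v(\cdot,-1)$ are holomorphic on an open set $\mathcal N\supset(0,\infty)$. By Cauchy's estimates, the series
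\[
\tilde V(t,y)=\sum_{j\ge0}\Big(u_0^{(j)}(t)\frac{(y+1)^{2j}}{(2j)!}+u_1^{(j)}(t)\frac{(y+1)^{2j+1}}{(2j+1)!}\Big)
\]
converges locally uniformly on $\mathcal N\times\C$. Its sum solves the heat equation. For real $t$ it is the Taylor series of $\tilde v(t,\cdot)$ at $-1$. So $V=e^{\beta y-\gamma t}\tilde V$ has the stated properties, by analyticity in $y$.

(b) The payoffs $f_\eps$ decay faster than any Gaussian, since $|f|\le Ce^{C\theta^2}$. Put $\lambda=1/t$, $z=y/t$ and $\Psi(\lambda,z)=\tilde V(t,y)/G(t,y)$. For $\lambda>1/T_0$, part (a) gives
\begin{equation}\label{eq:Psi}
\Psi(\lambda,z)=\int_0^\infty e^{z\theta/2-\lambda\theta^2/4}e^{-\beta\theta}f(\theta)\,d\theta.
\end{equation}
The integral is holomorphic for $\re\lambda>1/T_0$. Given $\lambda_1,z_1>0$, there is therefore $\eps_1>0$ such that $\Psi$ is holomorphic and bounded on
\[
\{\re\lambda>\lambda_1,\ |\im\lambda|<\eps_1\}\times\{|z|<z_1\}.
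\]
Let $\Psi_\eps$ be the integral \eqref{eq:Psi} with $f_\eps$ in place of $f$. It is an entire function, and $\Psi_\eps=e^{\gamma t-\beta y}V_{f_\eps}/G$ for all $t>0$.

Let $\mathcal H$ be the Hankel contour formed by the unit circle and the two sides of $(-\infty,-1]$. Then $1/\Gamma(1+x)=\frac1{2\pi i}\int_{\mathcal H}e^uu^{-1-x}du$. On $\mathcal H$ we have $\re\log u\ge0$ and $|\im\log u|\le\pi$. For large real $\lambda$, Fubini's theorem gives
\[
\Psi_\eps(\lambda,z)=\frac1{2\pi i}\int_{\mathcal H}e^u\,\Psi(\lambda+4\eps\log u,z)\,\frac{du}u.
\]
If $4\pi\eps<\eps_1$, both sides are analytic in $\lambda\in(\lambda_1,\infty)$, so the identity holds on this whole interval. Dominated convergence shows that $\Psi_\eps\to\Psi$ locally uniformly. This proves $V_{f_\eps}\to V$ locally uniformly.

Next, $\sup_\theta e^{-C\theta^2}|f_\eps-f|\to0$ if $C$ is large enough. Hence $V_{f_\eps}\to V_f$ uniformly on $[0,t_1]\times[0,y_0]$ for some $t_1\in(0,T_0]$. Combining the two statements,
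\[
\Delta_\eps=\sup_{0\le t\le T}\big|V_{f_\eps}(t,b(t))-g(b(t))\big|\longrightarrow0.
\]
Let $(t,y)\in\cC_T$. Let $\tau$ be the first $s$ with $Y_s\ge b(t-s)$, or $\tau=t$ if there is none. Optional sampling gives
\[
V_{f_\eps}(t,y)-v(t,y)=\E_y\Big[e^{-k\tau}\big(V_{f_\eps}(t-\tau,Y_\tau)-g(Y_\tau)\big)\Big].
\]
Either $Y_\tau=b(t-\tau)$, or $\tau=t$ and $Y_t\le0$, in which case $f_\eps(Y_t)=g(Y_t)=0$. So the right-hand side is at most $\Delta_\eps$ in modulus.
\end{proof}

\begin{remark}
Whenever $V_{|f|}(t,y)<\infty$, dominated convergence gives $V_f(t,y)=V(t,y)$, and no damping is needed. If $f\ge0$, Fatou's lemma shows that this is the case for all $t$. Thus, under (B), a non-negative payoff that replicates $g$ up to one maturity replicates it up to every maturity.
\end{remark}

\end{document}
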